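\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\brF}{{\breve F}}
\newcommand{\co}{\mathcal O}
\newcommand{\JJ}{\mathbb J}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\tW}{\tilde W}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\s}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Irr}{Irr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Affine Deligne-Lusztig varieties via folding]{Irreducible components of affine Deligne-Lusztig varieties via folding}
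\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nie's explicit form of the Chen-Zhu conjecture, which matches the orbits of top-dimensional irreducible components of an affine Deligne-Lusztig variety with Mirkovi\'c-Vilonen cycles. The proof works for all cocharacters and all $\sigma$-conjugacy classes at once, in equal and mixed characteristic. It rests on Lang's theorem and on a fixed point argument in a Weyl chamber, and it yields the dimension formula along the way.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
Affine Deligne-Lusztig varieties, defined by Rapoport \cite{R}, are group-theoretic models for the reduction of Shimura varieties. In the affine Grassmannian their dimensions were found by G\"ortz-Haines-Kottwitz-Reuman \cite{GHKR}, Viehmann \cite{V}, Hamacher \cite{H} and Zhu \cite{Z}. Miaofen Chen and Xinwen Zhu conjectured that their top-dimensional components, up to symmetry, are indexed by a basis of a weight space for the dual group. Xiao-Zhu \cite{XZ} proved this for unramified classes, and Hamacher-Viehmann \cite{HV} proved it in many minuscule cases. In general, the equality of cardinalities is due to Zhou-Zhu \cite{ZZ} and Nie \cite{N}, and the explicit bijection is the main theorem of \cite{N}. The purpose of this paper is to prove that theorem directly.

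\subsection{Main results}\label{main-results}
Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $t$ and residue field $\mathbb F_q$. We write $\brF$ for its completed maximal unramified extension, $\co$ for the ring of integers of $\brF$, and $\s$ for the Frobenius. Consider a connected reductive group $G$ over $\co_F$, with a maximal torus $T$ and a Borel subgroup $B=TU$. Let $Y$ be the cocharacter lattice of $T$ and $\rho$ the half sum of positive roots. Put $K=G(\co)$ and $\Gr=G(\brF)/K$. Throughout, $\mu\in Y$ is dominant and $b\in G(\brF)$. The group $\JJ_b=\{g\in G(\brF);\ g\inv b\s(g)=b\}$ acts on
$$X_\mu(b)=\{gK\in\Gr;\ g\inv b\s(g)\in Kt^\mu K\},$$
which is a scheme locally of finite type (a perfect one if $F$ has characteristic zero, see \cite{Z}, \cite{BS} and \cite[Lemma 1.1]{HV}). So it acts on the set $\Irr^\tp X_\mu(b)$ of irreducible components of maximal dimension.

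Let $\Gr_\mu$ be the closure of $\Gr_\mu^\circ=Kt^\mu K/K$, and put $S^\eta=U(\brF)t^\eta K/K$ for $\eta\in Y$. The Mirkovi\'c-Vilonen cycles of weight $\eta$ are the irreducible components of $S^\eta\cap\Gr_\mu$. Let $V_\mu$ be the simple module of highest weight $\mu$ for the dual group, and $\BB_\mu$ its crystal basis. We label the cycles by the weight-preserving bijection $\delta\mapsto S_\delta$, $\delta\in\BB_\mu$, of \cite[\S3.3]{XZ}. No other property of this labeling will be used.

Let $\nu=\nu_G(b)\in Y_\RR$ and $\kappa_G(b)\in\pi_1(G)_\s$ be the Newton and Kottwitz points of $b$. We write $\eta^\diamond$ for the $\s$-average of $\eta$, and $\le$ for the dominance order on $Y_\RR$. Among the elements $\eta$ of $Y_\s=Y/(1-\s)Y$ which map to $\kappa_G(b)$ and satisfy $\eta^\diamond\le\nu$, there is a largest one $\ul=\ul_G(b)$, see \cite[\S2.1]{HV}. Let $\BB_\mu(\ul)$ be the set of those $\delta\in\BB_\mu$ whose weight lifts $\ul$.

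Let $I\subseteq K$ be the Iwahori subgroup whose reduction is opposite to $B$. After a $\s$-conjugation we may assume the following (see \cite[\S3.1]{CKV} and \cite[\S0.2]{N}):
\begin{itemize}
\item[($*$)] $P=MN$ is a standard parabolic subgroup over $F$; the element $b$ is superbasic in $M(\brF)$ with $\nu_M(b)=\nu$; and $b$ normalizes $T(\brF)$ and $I_M=I\cap M(\brF)$.
\end{itemize}
Superbasic means that no $M(\brF)$-$\s$-conjugate of $b$ lies in a proper Levi subgroup of $M$ defined over $F$. For $\lambda\in Y$, the roots $\alpha$ of $M$ such that $\pair\alpha\lambda>0$, or $\pair\alpha\lambda=0$ and $\alpha<0$, form a positive system. Let $\epsilon_\lambda^M$ be the element of the Weyl group of $M$ which carries the standard positive system to this one.

\begin{thm}[{Nie \cite[Theorem 0.5]{N}}]\label{main}
Assume $(*)$. Let $C\in\Irr^\tp X_\mu(b)$, and let $\lambda\in Y$ be the cocharacter for which $C\cap N(\brF)I_Mt^\lambda K/K$ is open and dense in $C$. Then there is a unique $\gamma(C)\in\BB_\mu(\ul)$ such that
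$$\overline{\{(ht^\lambda)\inv b\s(ht^\lambda)K;\ h\in N(\brF)I_M,\ ht^\lambda K\in C\}}=\epsilon_\lambda^M\,\overline{S_{\gamma(C)}}.$$
The map $\gamma$ induces a bijection $\JJ_b\backslash\Irr^\tp X_\mu(b)\cong\BB_\mu(\ul)$.
\end{thm}

The proof does not assume the dimension formula, and recovers it in the following form.

\begin{cor}\label{dimension}
The variety $X_\mu(b)$ is nonempty if and only if $\BB_\mu(\ul)$ is nonempty. In that case $\dim X_\mu(b)=\pair\rho{\mu+\ul}-\pair{2\rho}\nu$.
\end{cor}

\begin{rmk}
The paper \cite{N} goes on to show that $\gamma$ respects tensor products, and to compute the stabilizers of components (see also \cite{HZZ}). These further theorems are not treated here.
\end{rmk}

\subsection{Strategy}
Put $x=t^\lambda\epsilon_\lambda^M$. Lang's map relates the components of $X_\mu(b)\cap N(\brF)I_MxK/K$ to those of
$$Z^x=\Gr_\mu^\circ\cap x\inv N(\brF)I_Mb\s(x)K/K,$$
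and it shifts dimensions by the constant $\pair{2\rho}\nu$ (\S\ref{sec-lang}). The main observation is that the sets $Z^x$, with $x$ taken up to an obvious equivalence, partition the intersection of $\Gr_\mu^\circ$ with a union of semi-infinite orbits $S^\eta$. So the two families have the same top-dimensional components, up to closure.

To see this, we attach to $g\in M(\brF)$ a map $f_g$ which folds the apartment onto the antidominant chamber (\S\ref{sec-sup}). The elements $x$ with $g\in x\inv I_Mb\s(x)M(\co)$ correspond to the solutions of $f_g(y)=\s(y)-\nu$. These are the fixed points of a nonexpansive map. They exist by a limiting case of Banach's theorem, and they are essentially unique because they form a convex set.

It remains to see that $\gamma$ is constant on $\JJ_b$-orbits (\S\ref{sec-main}). The construction of $\gamma$ makes sense for a family of groups indexed by the points $p$ of an apartment of $\JJ_b$, with $N(\brF)I_M$ as a limiting member. The resulting cycle is locally constant in $p$, and hence constant. It is therefore invariant under the intersection of $\JJ_b$ with each of these groups.

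\subsection{Comparison with earlier work}
The proof in \cite{N} starts from the minuscule superbasic case \cite{HV}, which depends on semi-modules and on the bijectivity of the sweep map. It reaches general $\mu$ by convolution and the path model. The $\JJ_b$-invariance of $\gamma$ is deduced from a count of orbits, which needs the unramified case \cite{XZ} and a close study of the minuscule basic case. The count in \cite{ZZ} uses twisted orbital integrals and the base change fundamental lemma. None of these tools is needed below. Apart from the structure theory of reductive groups and of $\s$-conjugacy classes, our only input is the dimension of $S^\eta\cap\Gr_\mu$.

Several ideas have precedents. The passage to semi-infinite orbits by Lang's map goes back to \cite{GHKR}, and Proposition \ref{lang} is a variant of \cite[Lemma 2.1]{N}; we prove the version we need. Orbits of $N(\brF)I_M$ are treated as limits of Iwahori orbits in \cite[\S11]{GHKR2}. Folding onto a Weyl chamber is studied by Kapovich-Millson \cite{KM}, and Lemma \ref{fold}(2) is a form of the convexity theorem of Bruhat-Tits. Kapovich-Leeb-Millson \cite{KLM} construct polygons in buildings from fixed points of nonexpansive maps. Closest to \S\ref{sec-sup} is the work of McCammond-Thomas-Williams \cite{MTW}, who invert the sweep map on rational Dyck paths through the existence and uniqueness of fixed points of piecewise isometries of a chamber of type $A$. Proposition \ref{superbasic} can be regarded as a loop group version of their argument, with no minuscule hypothesis.

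\section{Preliminaries}\label{sec-pre}
We assume $(*)$ from now on. A subgroup of $G$ and its group of $\brF$-points are denoted by the same letter. All our statements about varieties are topological, so we pass to perfections and identify varieties with their sets of $\overline{\mathbb F}_q$-points. An irreducible locally closed subset of $X_\mu(b)$ is bounded, since its generic point lies in some Schubert variety.

\subsection{Root system}
Let $\Phi$ be the set of roots and $W_0$ the Weyl group. We fix a scalar product $(\,,)$ on $Y_\RR$ which is invariant under $W_0$ and $\s$. The group $\tW=Y\rtimes W_0$ acts on $Y_\RR$ by $t^\lambda z(y)=\lambda+z(y)$. Its elements are tacitly lifted to the normalizer of $T$.

Let $L\supseteq T$ be a standard Levi subgroup over $\brF$. We write $U=N_LU_L$, where $U_L=U\cap L$ and $N_L$ is the unipotent radical of $LU$. Put $K_L=K\cap L$. Let $\Phi_L$, $W_L$ and $\le_L$ be the root system, Weyl group and dominance order of $L$, and set
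$$\fc_L=\{y\in Y_\RR;\ \pair\alpha y\le0\text{ for }\alpha\in\Phi_L^+\},\qquad
\Delta_L=\{y\in Y_\RR;\ 0<\pair\alpha y<1\text{ for }\alpha\in\Phi_L^+\}.$$
Then $\fc_L$ and $\overline{\Delta_L}$ are strict fundamental domains for $W_L$ and $W_L^a=\ZZ\Phi_L^\vee\rtimes W_L$ respectively. We have $\tW_L=Y\rtimes W_L=W_L^a\rtimes\Omega_L$, where $\Omega_L\cong\pi_1(L)$ is the stabilizer of $\Delta_L$. The centralizer of a vector $u\in Y_\RR$ in $L$ is denoted by $L^u$.

\subsection{Parahoric subgroups}
For $y\in Y_\RR$, the parahoric subgroup $L_y$ is generated by $T(\co)$ and the groups $U_\alpha(t^k\co)$ with $\alpha\in\Phi_L$ and $k\ge\pair\alpha y$. Thus $L_0=K_L$, and $L_y=I_L:=I\cap L$ for $y\in\Delta_L$. The Kottwitz homomorphism $L\to\pi_1(L)$ is trivial on $U_L$ and on every $L_y$. We use the following standard facts \cite{BT}.
\begin{itemize}
\item[(B1)] We have $wL_yw\inv=L_{w(y)}$ for $w\in\tW_L$. If $y$ lies in the closure of the $L$-facet of $y'$, then $L_{y'}\subseteq L_y$.
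\item[(B2)] The stabilizer $W_y$ of $y$ in $W_L^a$ lifts to $L_y$, and $L_y\backslash L/K_L=W_y\backslash\tW_L/W_L$. Moreover $N_L\backslash G/K=L/K_L$.
\item[(B3)] If $D\subseteq L$ is bounded, there is a finite set $\Sigma\subseteq Y$ such that $D\subseteq\bigcup_{\zeta\in\Sigma}L_yt^\zeta K_L$ for all $y\in Y_\RR$.
\end{itemize}
For (B3), choose $a\in W_L^a$ with $a(y)\in\overline{\Delta_L}$. The relation $aI_LwI_L\subseteq\bigcup_{w'\le w}I_Law'I_L$, with $\le$ the Bruhat order, then gives $I_LwI_L\subseteq\bigcup_{w'\le w}L_yw'K_L$.

\subsection{Mirkovi\'c-Vilonen cycles}
\begin{thm}[{\cite[Theorem 3.2]{MV}, \cite{NP}, \cite[Corollary 2.8]{Z}}]\label{mv}
The set $S^\eta\cap\Gr_\mu$ is nonempty if and only if $\eta$ is a weight of $V_\mu$. It is then of pure dimension $\pair\rho{\mu+\eta}$.
\end{thm}
Applying this to the smaller Schubert varieties as well, we see that $S_\delta\cap\Gr_\mu^\circ$ is dense in $S_\delta$ for $\delta\in\BB_\mu$.

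\subsection{The superbasic element}
By $(*)$, the image of $b$ in $\tW_M$ lies in $\Omega_M$, and $\nu$ is dominant, $\s$-invariant and central in $M$. We write $\tau$ both for the affine map $b\s$ of $Y_\RR$ and for the automorphism $g\mapsto b\s(g)b\inv$ of $G$ or $\tW$. Set
$$A=\{p\in Y_\RR;\ \tau(p)=p+\nu\},\qquad \fz=\{v\in Y_\RR;\ \s(v)=v,\ M^v=M\},$$
and let $\Omega_b$ be the group of $\tau$-fixed elements of $\tW_M$.

\begin{lem}\label{A}
(1) The set $A$ is a coset of $\fz$, and it is contained in $\Delta_M$.

(2) The group $\Omega_b$ preserves $A$ and lies in $\Omega_M$. Its elements lift to $\JJ_b$, and $M\cap\JJ_b\subseteq\Omega_bI_M$.
\end{lem}
\begin{proof}
For a suitable $n>0$, the map $\tau^n$ is the translation by $n\nu$. So $y\mapsto\tau(y)-\nu$ has finite order. It preserves the convex set $\Delta_M$, and hence fixes a point of it. For (1), it remains to show that a vector $v$ fixed by the linear part of $\tau$ lies in $\fz$. Choose $z\in W_M$ such that $v'=z(v)$ is $M$-dominant. The linear part of $b'=zb\s(z)\inv$ sends $\s(v')$ to $v'$. Both vectors are $M$-dominant, so $\s(v')=v'$ and $b'\in M^{v'}$. Since $b$ is superbasic, $M^{v'}=M$. Thus $v=v'\in\fz$.

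An element of $\Omega_b$ commutes with $\tau$ and with the translation by $\nu$. So it preserves $A$, and hence $\Delta_M$. It lifts to $\JJ_b$ by Lang's theorem for $T(\co)$. Finally, if $I_MwI_M$ contains a $\tau$-fixed element, then $\tau(w)=w$.
\end{proof}

\subsection{The element $\ul$}
For a $\s$-stable standard Levi subgroup $L\supseteq M$, set
$$E_L=\{\eta\in Y;\ \eta\text{ maps to }\kappa_L(b)\in\pi_1(L)_\s,\ \eta^\diamond\le_L\nu\}\subseteq E_G.$$

\begin{lem}\label{weights}
(1) Every lift of $\ul$ lies in $E_M$. For $\eta\in E_G$ we have $\pair\rho\eta\le\pair\rho\ul$, with equality if and only if $\eta$ lifts $\ul$.

(2) If some weight of $V_\mu$ lies in $E_M$, then $\BB_\mu(\ul)\ne\emptyset$.
\end{lem}
\begin{proof}
Let the $\alpha_i$ represent the $\s$-orbits of simple roots of $G$, and let $\eta_0\in Y$ be any lift of $\kappa_M(b)$. Then
$$\nu-\eta_0^\diamond=\sum_ic_i(\alpha_i^\vee)^\diamond,\qquad\text{with $c_i=0$ for $\alpha_i\notin\Phi_M$}.$$
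The elements of $Y_\s$ over $\kappa_G(b)$ are the classes of $\eta=\eta_0+\sum_in_i\alpha_i^\vee$ with $n_i\in\ZZ$, and $\eta^\diamond\le\nu$ means that $n_i\le c_i$ for all $i$. So $\ul$ is given by $n_i=\lfloor c_i\rfloor$, and (1) follows.

For (2), take for $\eta_0$ a weight of $V_\mu$ in $E_M$ with $\pair\rho{\eta_0}$ maximal. All $c_i$ are nonnegative, and we must show that they are less than $1$. Because $M$ has a superbasic element, each simple factor of its adjoint group is of the form $\mathrm{Res}_{F'/F}\mathrm{PGL}_n$ with $F'/F$ unramified \cite[\S3.1]{CKV}. Suppose that some $c_i\ge1$ belongs to this factor. We may take its representatives $\alpha_1,\dots,\alpha_{n-1}$ to form a diagram of type $A_{n-1}$, and we put $c_0=c_n=0$. Let $i$ be the first index at which $c_1,\dots,c_{n-1}$ attain their maximum. Then $c_i\ge1$ and
$$-[F':F]\,\pair{\alpha_i}{\eta_0^\diamond}=2c_i-c_{i-1}-c_{i+1}>0.$$
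So $\pair\alpha{\eta_0}<0$ for some $\alpha$ in the $\s$-orbit of $\alpha_i$. Then $\eta_0+\alpha^\vee$ is a weight of $V_\mu$ lying in $E_M$, against the choice of $\eta_0$.
\end{proof}

\section{The sets $X^x$ and $Z^x$}\label{sec-lang}
In this section $L$ is either $M$ or $G^\nu$, and $p\in A$. In both cases $L\supseteq M$ and $\nu$ is central in $L$.

\subsection{Adapted elements}\label{adapted}
Put $H=H_{L,p}=N_LL_p$. This group is $\tau$-stable, because $\tau(L_p)=L_{p+\nu}=L_p$. By Lemma \ref{A} we have $H_{M,p}=NI_M$. We call $x\in\tW_L$ \emph{adapted} to $(L,p)$ if $x\inv(p)\in\fc_L$.

\begin{lem}\label{coset}
Each $H$-orbit in $\Gr$ has the form $HxK/K$ with $x$ adapted, and the coset $Hx$ depends only on the orbit. For $\lambda\in Y$, the element $t^\lambda\epsilon_\lambda^M$ is adapted to $(M,p)$.
\end{lem}
\begin{proof}
By (B2) the orbits are indexed by $W_p\backslash\tW_L/W_L$, and each coset $xW_L$ contains an adapted element. Suppose that $x$ and $x'=axz$ are adapted, where $a\in W_p$ and $z\in W_L$. Then $x\inv(p)$ and $z\inv x\inv(p)$ both lie in $\fc_L$, so they are equal. Hence $x'x\inv=a\cdot xzx\inv\in W_p$ and $Hx'=Hx$. For the last statement, note that $p\in\Delta_M$, so that $\epsilon_\lambda^M(\Phi_M^+)=\{\alpha\in\Phi_M;\ \pair\alpha{p-\lambda}<0\}$.
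\end{proof}

\subsection{Lang's map}
For $x\in\tW_L$ we define
$$X^x=X_\mu(b)\cap HxK/K,\qquad Z^x=\Gr_\mu^\circ\cap x\inv Hb\s(x)K/K.$$
To a subset $C\subseteq X^x$ we attach
$$Z^x(C)=\{g\inv b\s(g)K;\ g\in Hx,\ gK\in C\}\subseteq Z^x.$$

\begin{prop}\label{lang}
The map $C\mapsto Z^x(C)$ induces a bijection $(H\cap\JJ_b)\backslash\Irr X^x\cong\Irr Z^x$. Moreover, $\dim Z^x(C)=\dim C+\pair{2\rho}\nu$ for $C\in\Irr X^x$.
\end{prop}
\begin{proof}
Put $\phi(h)=h\inv\tau(h)$ and
$$Q=H\cap xKx\inv,\qquad D=\{h\in H;\ x\inv hb\s(x)\in Kt^\mu K\}.$$
The maps $h\mapsto hxK$ and $h\mapsto x\inv hb\s(x)K$ give a diagram
\begin{equation}\tag{a}
X^x=\phi\inv(D)/Q\longleftarrow\phi\inv(D)\overset\phi\longrightarrow D\longrightarrow D/\tau(Q)=Z^x,
\end{equation}
and $Z^x(C)$ is the image in $Z^x$ of the preimage of $C$. The groups $Q$ and $\tau(Q)$ are connected, as each is generated by $T(\co)$ and its intersections with the root subgroups. We first make (a) finite-dimensional.

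Choose a dominant $\s$-invariant vector $v$ with $G^v=L$. Put $p_r=p-rv$, where $r$ runs over the positive reals for which no root of $N_L$ is integral at $p_r$. The groups $H_r=H\cap G_{p_r}$ increase with $r$, and each bounded subset of $H$ lies in one of them. For $s>0$ let $H_{r,s}$ be the intersection of $H$ with the Moy-Prasad subgroup of depth $s$ at $p_r$ \cite{MP}. It is normal in $H_r$. Since $\tau(p_r)=p_r+\nu$, and $\pair\alpha\nu\ge0$ for all roots $\alpha$ of $LN_L$, the map $\tau$ sends each of $H_r$ and $H_{r,s}$ into itself.

The first graded piece of this filtration of $H_r$ is the reductive quotient of $L_p$, on which $\tau$ is a Frobenius map. The other pieces are vector spaces on which $\tau$ is a $q$-semilinear endomorphism. On each piece, $\phi$ is surjective with finite fibers by Lang's theorem. By successive approximation, $\phi$ is surjective on $H_r$ and on $H_{r,s}$. It follows that the group $\Gamma$ of $\tau$-fixed points in $\bar H=H_r/H_{r,s}$ is finite and is the image of $H_r\cap\JJ_b$. As $\phi:\bar H\to\bar H$ is a surjective orbit map for $\tau$-conjugation, it identifies its target with $\Gamma\backslash\bar H$.

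Take $r$ so large that $H_r$ contains the bounded sets $Q$, $\tau(Q)$ and $D$. Then take $s$ so large that $H_{r,s}\subseteq Q\cap\tau(Q)$. Replacing $H$ by $\bar H$ in (a) leaves $Z^x$ unchanged and replaces $X^x$ by $X_r^x=X^x\cap H_rxK/K$. Now the outer arrows are torsors under connected groups, and the middle arrow is the quotient by $\Gamma$. So $C\mapsto Z^x(C)$ gives a bijection $(H_r\cap\JJ_b)\backslash\Irr X_r^x\cong\Irr Z^x$. Each component of $X^x$ is bounded, and hence is a component of $X_r^x$ for all large $r$. Conversely, each component of $X^x_r$ lies in a component of $X^x$, which must have the same image in $\Irr Z^x$. This proves the first statement.

The same diagram shows that $\dim Z^x(C)-\dim C=\dim H_r/\tau(Q)-\dim H_r/Q$. Since $\tau$ maps $H_r/Q$ bijectively onto $\tau(H_r)/\tau(Q)$, this number equals
$$\dim H_r/\tau(H_r)=\sum_\alpha\big(\lceil\pair\alpha{\tau(p_r)}\rceil-\lceil\pair\alpha{p_r}\rceil\big),$$
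where $\alpha$ runs over the roots of $N_L$. The linear part of $\tau$ permutes these roots, and its translation part lies in $Y$. So the families $\pair\alpha{\tau(p_r)}$ and $\pair\alpha{p_r}$ have the same fractional parts up to order, and we may drop the ceilings. The sum is then $\sum_\alpha\pair\alpha\nu=\pair{2\rho}\nu$.
\end{proof}

\section{Folding and the superbasic case}\label{sec-sup}

\subsection{The map $f_g$}
Let $L$ and $p$ be as in \S\ref{sec-lang}, and let $g\in L$. For $y\in Y_\RR$ choose $w\in\tW_L$ with $g\in L_ywK_L$ and $w\inv(y)\in\fc_L$, and set
$$f_g(y)=w\inv(y).$$
By (B2) this defines a map $f_g:Y_\RR\to\fc_L$. In the building of $L$, the point $f_g(y)$ is the representative in $\fc_L$ of the orbit $K_Lg\inv y$. By (B1), a choice of $w$ at an interior point of an $L$-alcove is valid on the closure of that alcove. So $f_g$ agrees on each closed alcove with an element of $\tW_L$.

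\begin{lem}\label{fold}
(1) We have $|f_g(y)-f_g(y')|\le|y-y'|$ for all $y,y'\in Y_\RR$.

(2) If $g\in U_Lt^\eta K_L$, then $f_g(y)\le_Ly-\eta$ for all $y\in Y_\RR$.
\end{lem}
\begin{proof}
For (1), cut the segment $[y,y']$ into pieces that lie in closed alcoves. For (2), let $v$ be dominant and regular. The path $s\mapsto f_g(y-sv)+sv$ is continuous and piecewise affine. Its derivatives have the form $v-z(v)$ with $z\in W_L$, so it is nondecreasing for $\le_L$. For large $s$ we have $g\in L_{y-sv}t^\eta K_L$ and $y-sv-\eta\in\fc_L$, so the value of the path is $y-\eta$.
\end{proof}

Let $x$ be adapted to $(L,p)$. Put $y=x\inv(p)$ and $w=x\inv b\s(x)$. Then $x\inv L_pb\s(x)=L_yw$, and $w\s(y)=x\inv\tau(p)=y+\nu$. Hence $w\inv(y)=\s(y)-\nu$, which lies in $\fc_L$. Therefore
\begin{equation}\tag{b}
f_g(y)=w\inv(y)=\s(y)-\nu\qquad\text{for all }g\in x\inv L_pb\s(x)K_L.
\end{equation}

\begin{cor}\label{upper}
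If $x$ is adapted to $(L,p)$, then $Z^x\subseteq\bigcup_{\eta\in E_L}S^\eta$.
\end{cor}
\begin{proof}
A point of $Z^x$ has the form $ngK$ with $n\in N_L$ and $g\in x\inv L_pb\s(x)$. It lies in $S^\eta$, where $g\in U_Lt^\eta K_L$. The image of $\eta$ in $\pi_1(L)_\s$ is $\kappa_L(g)=\kappa_L(b)$. By (b) and Lemma \ref{fold}(2), we have $\s(y)-\nu\le_Ly-\eta$. Taking $\s$-averages gives $\eta^\diamond\le_L\nu$.
\end{proof}

\subsection{Fixed points}
For the rest of this section $L=M$. For $g\in M$ consider
$$\Psi_g:Y_\RR\to\fc_M,\qquad\Psi_g(y)=\s\inv(f_g(y)+\nu).$$
This map is nonexpansive by Lemma \ref{fold}(1), and (b) says that it fixes $x\inv(p)$.

\begin{lem}\label{fixed}
If $g\in U_Mt^\eta K_M$ and $\eta^\diamond\le_M\nu$, then $\Psi_g$ has a fixed point.
\end{lem}
\begin{proof}
Choose $0<s_i<1$ with $s_i\to1$. By Banach's theorem, $s_i\Psi_g$ has a fixed point $y_i\in\fc_M$. Any limit point of the sequence $(y_i)$ is fixed by $\Psi_g$. Suppose there is none. Passing to a subsequence, we have $|y_i|\to\infty$ and $y_i/|y_i|\to u\in\fc_M$.

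Write $g\in nmK_M$, where $m\in U_{M^u}t^\eta$ and $n$ is a product of elements of root subgroups $U_\alpha$ with $\alpha\in\Phi_M$ and $\pair\alpha u<0$. For these roots $\pair\alpha{y_i}\to-\infty$, so $n\in M_{y_i}$ for large $i$. Apply (B3) to the element $m$ of $M^u$. Passing to a further subsequence, we find $\zeta\in Y$ and $z\in W_M$, independent of $i$, such that
$$m\in(M^u)_{y_i}t^\zeta K_{M^u},\qquad g\in M_{y_i}t^\zeta K_M,\qquad f_g(y_i)=z(y_i-\zeta).$$
Here $\zeta$ and $\eta$ have the same image in $\pi_1(M^u)$, so $(\zeta,u)=(\eta,u)$. The equation for $y_i$ now reads
$$\s(y_i)=s_i\big(z(y_i-\zeta)+\nu\big).$$
Dividing by $|y_i|$ and taking the limit, we get $\s(u)=z(u)$. Both $u$ and $\s(u)$ lie in $\fc_M$, so $\s(u)=z(u)=u$. The scalar product of the equation with $u$ therefore gives
$$(1-s_i)(y_i,u)=s_i(\nu-\eta,u)=s_i(\nu-\eta^\diamond,u)\le0.$$
This is impossible, since $(y_i,u)\to+\infty$.
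\end{proof}

\subsection{The decomposition}
We can now prove the converse of Corollary \ref{upper} for $L=M$.

\begin{prop}\label{superbasic}
(1) For $\eta\in E_M$, the set $S^\eta\cap\Gr_\mu^\circ$ is covered by finitely many sets $Z^x$ with $x$ adapted to $(M,p)$.

(2) If $x,x'$ are adapted to $(M,p)$ and $Z^x\cap Z^{x'}\ne\emptyset$, then $x'\in\Omega_bx$.
\end{prop}
\begin{proof}
(1) Write a point of $S^\eta\cap\Gr_\mu^\circ$ as $ngK$ with $n\in N$ and $g\in U_Mt^\eta$. By Lemma \ref{fixed} there are $y\in\fc_M$ and $w\in\tW_M$ such that
$$g\in M_ywK_M,\qquad w\s(y)=y+\nu.$$
Choose $x\in\tW_M$ with $p':=x(y)\in\overline{\Delta_M}$. The elements $w$, $t^\eta$ and $b$ have the same image in $\pi_1(M)_\s$. So, after multiplying $x$ on the left by an element of $\Omega_M$, we have $xw\s(x)\inv=ab$ with $a\in W_M^a$. Then $a(\tau(p'))=p'+\nu$. Both $\tau(p')$ and $p'+\nu$ lie in the fundamental domain $\overline{\Delta_M}$, so they are equal. Thus $p'\in A$.

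By Lemma \ref{A}, $p'\in p+\fz\subseteq\Delta_M$. So $a$ fixes an interior point of an alcove, which forces $a=1$. We conclude that $w=x\inv b\s(x)$, that $M_y=x\inv I_Mx$, and that $x\inv(p)\in y+\fz\subseteq\fc_M$. Hence $x$ is adapted and $ngK\in Z^x$.

As the point varies, $g$ stays in a bounded subset of $M$. Since $W_y$ is trivial, (B2) and (B3) show that only finitely many $w$ occur. Finally, $w$ determines the coset $\Omega_bx$, and this coset determines $Z^x$.

(2) Let $y,w$ and $y',w'$ be attached to $x$ and $x'$ as in (b). By (B2), a common point of $Z^x$ and $Z^{x'}$ gives an element $g\in M_ywK_M\cap M_{y'}w'K_M$. By (b), $\Psi_g$ fixes $y$ and $y'$. A nonexpansive map of a Euclidean space which fixes two points fixes the segment between them.

The point $y$ lies in an open $M$-alcove, on which $f_g=w\inv$. The fixed points of $\Psi_g$ in this alcove therefore lie in $x\inv(A)=y+\fz$. So an initial part of $[y,y']$ lies in $y+\fz$, which means that $y'\in y+\fz$. In particular $y$ and $y'$ lie in the same alcove, and there $w\inv=f_g={w'}\inv$. Hence $w=w'$, that is, $x'x\inv\in\Omega_b$.
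\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{dimension}}\label{sec-main}

\subsection{The maps $\gamma_{L,p}$}
Put $d=\pair\rho{\mu+\ul}$. Let $L\in\{M,G^\nu\}$ and $p\in A$.

\begin{lem}\label{cycle}
Let $x$ be adapted to $(L,p)$ and let $Z\in\Irr Z^x$. Then $\dim Z\le d$. If equality holds, then $\overline Z=\overline{S_\delta}$ for a unique $\delta\in\BB_\mu(\ul)$.
\end{lem}
\begin{proof}
By Corollary \ref{upper}, a dense open subset of $Z$ lies in $S^\eta\cap\Gr_\mu$ for some $\eta\in E_G$. Now apply Theorem \ref{mv} and Lemma \ref{weights}(1).
\end{proof}

Let $C\in\Irr X_\mu(b)$. Being bounded, $C$ meets only finitely many $H_{L,p}$-orbits. Exactly one of them, say $H_{L,p}xK/K$ with $x$ adapted, meets $C$ in a dense open subset, and then $C\cap X^x\in\Irr X^x$. By Lemma \ref{coset}, the set
$$Z_{L,p}(C):=Z^x(C\cap X^x)=\{g\inv b\s(g)K;\ g\in H_{L,p}x,\ gK\in C\}$$
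does not depend on the choice of $x$. Proposition \ref{lang} and Lemma \ref{cycle} give
\begin{equation}\tag{c}
\dim C+\pair{2\rho}\nu=\dim Z_{L,p}(C)\le d.
\end{equation}

\begin{lem}\label{onto}
For each $\delta\in\BB_\mu(\ul)$ there is $C\in\Irr X_\mu(b)$ of dimension $d-\pair{2\rho}\nu$ such that $\overline{Z_{M,p}(C)}=\overline{S_\delta}$.
\end{lem}
\begin{proof}
The weight of $\delta$ lies in $E_M$ by Lemma \ref{weights}(1). By Proposition \ref{superbasic}(1), a dense subset of $S_\delta$ lies in a component $Z$ of $Z^x$ for some $x$ adapted to $(M,p)$. Since $\dim Z\le d=\dim S_\delta$, we have $\overline Z=\overline{S_\delta}$. By Proposition \ref{lang}, $Z=Z^x(C')$ for some $C'\in\Irr X^x$ of dimension $d-\pair{2\rho}\nu$. By (c), the closure $C$ of $C'$ in $X_\mu(b)$ is an irreducible component, and $Z_{M,p}(C)=Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
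If $X_\mu(b)\ne\emptyset$, then $Z^x\ne\emptyset$ for some $x$ adapted to $(M,p)$. By Corollary \ref{upper} and Theorem \ref{mv}, some weight of $V_\mu$ lies in $E_M$. So $\BB_\mu(\ul)\ne\emptyset$ by Lemma \ref{weights}(2). Conversely, if $\BB_\mu(\ul)\ne\emptyset$, then Lemma \ref{onto} and (c) show that $X_\mu(b)$ is nonempty of dimension $d-\pair{2\rho}\nu$.
\end{proof}

Thus equality holds in (c) exactly for the top-dimensional components. By Lemma \ref{cycle} we obtain maps
$$\gamma_{L,p}:\Irr^\tp X_\mu(b)\to\BB_\mu(\ul),\qquad\overline{Z_{L,p}(C)}=\overline{S_{\gamma_{L,p}(C)}}.$$
For $L=M$, Lemma \ref{coset} allows us to take $x=t^\lambda\epsilon_\lambda^M$, with $\lambda$ as in Theorem \ref{main}. So $\gamma:=\gamma_{M,p}$ does not depend on $p$. For $h\in NI_M$ we have $hxK=ht^\lambda K$ and
$$(ht^\lambda)\inv b\s(ht^\lambda)K=\epsilon_\lambda^M\,(hx)\inv b\s(hx)K.$$
Hence $\gamma$ satisfies the formula in Theorem \ref{main}. It is surjective by Lemma \ref{onto}.

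\subsection{Invariance under $\JJ_b$}
In this subsection $L=G^\nu$. We fix a dominant $v\in Y\cap\fz$ with $G^v=M$. Let $N^\pm\subseteq L$ be generated by the $U_\alpha$ with $\alpha\in\Phi_L$ and $\pm\pair\alpha v>0$, so that $N=N_LN^+$. For $p\in A$, any bounded subset of $N^\pm$ lies in $L_{p\mp rv}$ for large $r$.

\begin{lem}\label{constant}
We have $\gamma_{L,p}=\gamma$ for all $p\in A$.
\end{lem}
\begin{proof}
Fix $C\in\Irr^\tp X_\mu(b)$ and $p\in A$. The sets $Z_{M,p}(C)$ and $Z_{L,p'}(C)$, for $p'\in A$, are all irreducible of dimension $d$. So an inclusion between two of them implies that their closures agree.

If $p'\in A$ is close enough to $p$, then $p$ lies in the closure of the $L$-facet of $p'$. Hence $H_{L,p'}\subseteq H_{L,p}$. Moreover, an element $x$ adapted to $(L,p')$ is adapted to $(L,p)$, because $x(\fc_L)$ is a closed union of facets. It follows that $Z_{L,p'}(C)\subseteq Z_{L,p}(C)$. Thus $p\mapsto\gamma_{L,p}(C)$ is locally constant on the affine space $A$, and so it is constant.

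Now let $x$ be adapted to $(M,p)$, with $C\cap NI_MxK/K$ dense in $C$. For large $r$ we have $x\inv(p-rv)=x\inv(p)-rv\in\fc_L$, so $x$ is adapted to $(L,p-rv)$. Since $I_M\subseteq L_{p-rv}$, the bounded set $\{h\in NI_M;\ hxK\in C\}$ lies in $H_{L,p-rv}$ for large $r$. Therefore $Z_{M,p}(C)\subseteq Z_{L,p-rv}(C)$, and the constant value is $\gamma(C)$.
\end{proof}

\begin{prop}\label{invariant}
We have $\gamma(jC)=\gamma(C)$ for all $j\in\JJ_b$ and $C\in\Irr^\tp X_\mu(b)$.
\end{prop}
\begin{proof}
The group $\JJ_b$ consists of the $F$-points of the inner form of $L$ with Frobenius $\tau$, see \cite{Ko}. In this form $M$ and $N^\pm$ are defined over $F$. As $\JJ_b$ is Zariski dense \cite[18.3]{Bo}, each of its elements is a product of two $F$-points of the open cell $N^-\times M\times N^+$. So we may assume that $j$ lies in $N^\pm$ or in $M$. Note that $g\inv b\s(g)$ does not change when $g$ is replaced by $jg$.

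If $j\in N^\pm$, then $j\in L_p$ for some $p\in A$. Hence $Z_{L,p}(jC)=Z_{L,p}(C)$, and Lemma \ref{constant} applies.

If $j\in M$, then $j\in\omega I_M$ with $\omega\in\Omega_b$, by Lemma \ref{A}. If $x$ is adapted to $(M,p)$, then so is $\omega x$, because $\omega\inv(p)\in p+\fz$. Since $jNI_Mx=NI_M\omega x$, we get $Z_{M,p}(jC)=Z_{M,p}(C)$.
\end{proof}

\subsection{End of the proof}
It remains to show that two components $C,C'\in\Irr^\tp X_\mu(b)$ with $\gamma(C)=\gamma(C')$ are conjugate under $\JJ_b$. Let $x$ and $x'$ be the elements adapted to $(M,p)$ which define $Z_{M,p}(C)$ and $Z_{M,p}(C')$. These two sets are open and dense in $\overline{S_{\gamma(C)}}$, so $Z^x$ meets $Z^{x'}$. By Proposition \ref{superbasic}(2), $x'=\omega x$ for some $\omega\in\Omega_b$.

Lift $\omega$ to $\JJ_b$ and replace $C'$ by $\omega\inv C'$. By Proposition \ref{invariant} this does not change $\gamma(C')$, so we may assume that $x'=x$. Then $Z^x(C\cap X^x)$ and $Z^x(C'\cap X^x)$ are irreducible components of $Z^x$ with the same closure, and hence they are equal. By Proposition \ref{lang}, $C$ and $C'$ are conjugate under $NI_M\cap\JJ_b$. This proves Theorem \ref{main}. \qed

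\end{document}
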